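\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[The complex Monge-Amp\`ere eigenvalue problem]{A short solution of the eigenvalue problem for the complex Monge-Amp\`ere operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Badiane and Zeriahi that the complex Monge-Amp\`ere operator on a smooth bounded strongly pseudoconvex domain of $\C^n$ has exactly one normalized Dirichlet eigenpair, whose eigenfunction is smooth inside and has bounded Laplacian. The proof also gives the $C^{1,1}$ regularity up to the boundary, found later by Chu, Liu and McCleerey.

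One application of the arithmetic-geometric mean inequality reduces both the gradient and the Hessian estimates to the boundary. Existence follows by continuation from a defining function, and uniqueness from the maximum principle in a thin collar. Only the classical theory of uniformly elliptic equations is quoted.

As a complement, we derive the Rayleigh quotient formula for the eigenvalue from a Picone identity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\Subset\C^n$ is a strongly pseudoconvex domain with smooth boundary, and $f\in C^\infty(\bar\Omega)$ is positive on $\bar\Omega$. We write $dd^c=i\partial\bar\partial$, $\omega=dd^c|z|^2$, and $\|\cdot\|$ for the supremum norm on $\bar\Omega$. The eigenvalue problem asks for a number $\lambda>0$ and a function $u\in PSH(\Omega)\cap C^2(\Omega)\cap C^0(\bar\Omega)$ such that
\begin{equation}\label{eq:EVP}
\begin{cases}
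(dd^cu)^n=(-\lambda u)^nf^n\omega^n & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,\\
\|u\|=1.
\end{cases}
\end{equation}
The right-hand side decreases in $u$ and vanishes on the boundary, so the existence theorems of \cite{CKNS85} and \cite{Guan98} do not apply directly. The real analogue was solved by P.-L. Lions \cite{Lions}, and the complex problem by P. Badiane and A. Zeriahi \cite[Theorem 1.1]{BZ23}. Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
The problem \eqref{eq:EVP} has exactly one solution $(\lambda_1,u_1)$. Moreover $u_1\in C^\infty(\Omega)\cap C^{1,1}(\bar\Omega)$.
\end{theorem}

The boundary regularity stated in \cite{BZ23} is $u_1\in C^{1,\bar1}(\bar\Omega)$, that is, $u_1\in C^1(\bar\Omega)$ and $\Delta u_1\in L^\infty(\Omega)$. The improvement to $C^{1,1}(\bar\Omega)$ is due to J. Chu, Y. Liu and N. McCleerey \cite{CLM}.

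We also give a short proof of the second result of Badiane and Zeriahi \cite[Theorem 1.2]{BZ23}, whose real counterpart is due to K. Tso \cite{Tso90}. It plays no part in the proof of Theorem \ref{thm:main}. The finite energy class $\mathcal E^1(\Omega)$ is recalled in Section \ref{sec:var}.

\begin{theorem}\label{thm:var}
The eigenvalue is given by
\[
\lambda_1^n=\min\left\{\frac{\int_\Omega(-\phi)(dd^c\phi)^n}{\int_\Omega(-\phi)^{n+1}f^n\omega^n}\ ;\ \phi\in\mathcal E^1(\Omega),\ \phi\neq0\right\},
\]
and the minimum is attained at $u_1$.
\end{theorem}

Let us describe the earlier proofs of Theorem \ref{thm:main}. Both \cite{BZ23} and \cite{CLM} first prove an existence theorem between a subsolution and a supersolution, by iterating the solution operator of the nondegenerate Dirichlet problem. In \cite{BZ23} the argument also requires two gradient estimates, a Laplacian estimate, the boundary estimates of \cite{Guan98}, and the theory of principal eigenvalues of linear operators. In \cite{CLM}, which covers Hessian operators on manifolds, it uses the largest eigenvalue of the real Hessian as a test function, a stability theorem, and a Hopf lemma adapted to the degenerate linearized operator. More recently, C.~H. Lu and A. Zeriahi \cite{LZ25} used pluripotential theory to simplify the existence and uniqueness of finite energy eigenfunctions, for much more general measures. That weak theory does not replace the a priori estimates behind the regularity in Theorem \ref{thm:main}.

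Our proof of Theorem \ref{thm:main} uses no existence theorem for Monge-Amp\`ere equations and no pluripotential theory, and all estimates up to order two are proved in full. The simplifications, and their sources, are as follows.

\begin{enumerate}
\item A single lemma of Bernstein type (Lemma \ref{lem:key}), applied to $u$ and then to a first derivative of $u$, gives both the gradient and the Hessian estimates. No third order terms have to be estimated. The mechanism, a lower bound on the determinant of the linearized operator, is also behind the estimates in \cite{Bl09, BZ23, Zh25}.
\item The mixed boundary derivatives are estimated with an affine holomorphic vector field and one global barrier. This is a complex version of the argument of \cite{CNS84}. Approximately tangential affine fields are also used by S. Dinew and M. Sroka \cite{DS25}, following Krylov. The double normal derivative is treated as in \cite{CKNS85, BZ23}.
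\item We keep Lions' idea of rescaling the solutions of an inhomogeneous problem as they blow up. We choose the inhomogeneous term so that a defining function of $\Omega$ is the solution for $\lambda=0$. The implicit function theorem then replaces the iteration between subsolutions and supersolutions.
\item The eigenvalue and the eigenfunction are shown to be unique at the same time, with no information on derivatives at the boundary. The tool is the maximum principle in narrow domains, familiar from the linear theory \cite{BNV94}.
\end{enumerate}

Section \ref{sec:prelim} collects the classical facts that we need. Section \ref{sec:est} contains the a priori estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:var} in Section \ref{sec:var}.

\section{Preliminaries}\label{sec:prelim}

The symbols $\nabla$, $D^2$ and $\Delta$ refer to $\R^{2n}$, and $u_\xi$ is the derivative of $u$ along a constant real vector $\xi$. We write $H(u)=(u_{j\bar k})$ for the complex Hessian and, when $H(u)\ge0$,
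\[
M(u):=(\det H(u))^{1/n}.
\]
A nonzero plurisubharmonic (psh) function with zero boundary values is negative in $\Omega$. So the equation in \eqref{eq:EVP} reads $M(u)=-\lambda fu$.

Fix a defining function $\rho\in C^\infty(\bar\Omega)$ with $H(\rho)\geq\mathrm{Id}$. Thus $\rho<0$ in $\Omega$, while $\rho=0$ and $\nabla\rho\ne0$ on $\partial\Omega$. Set
\[
h:=M(\rho)\geq1 .
\]

\subsection{The linearized operator}
Let $P>0$ and $Q\ge0$ be Hermitian matrices. The arithmetic-geometric mean inequality for the eigenvalues of $P^{-1}Q$ gives
\begin{equation}\label{eq:AMGM}
\tfrac1n(\det P)^{1/n}\tr(P^{-1}Q)\ \geq\ (\det Q)^{1/n},
\end{equation}
with equality if $Q=P$ (cf. \cite{Gav77}). In particular $\det^{1/n}$ is concave on positive matrices, being a minimum of linear functions.

If $u\in C^2(\Omega)$ and $H(u)>0$, the derivative of $M$ at $u$ is the operator
\[
L\phi=L_u\phi:=\tfrac1nM(u)\tr\big(H(u)^{-1}H(\phi)\big).
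\]
By \eqref{eq:AMGM},
\begin{equation}\label{eq:L}
Lu=M(u),\qquad L\phi\geq M(\phi)\ \text{ for psh }\phi\in C^2(\Omega),\qquad L\rho\geq L|z|^2\geq1 .
\end{equation}
For any real $v\in C^2(\Omega)$ we have $H(|z|^2+2v^2)=Q+4vH(v)$, where the positive matrix $Q=\mathrm{Id}+4(v_jv_{\bar k})$ has determinant $1+|\nabla v|^2$. Hence \eqref{eq:AMGM} also gives
\begin{equation}\label{eq:gain}
L(|z|^2+2v^2)\ \geq\ (1+|\nabla v|^2)^{1/n}+4vLv .
\end{equation}

Since $L|z|^2>0$, the weak maximum principle holds on every open set $U\subset\Omega$: if $w\in C^2(U)\cap C^0(\bar U)$, $Lw\ge0$ in $U$ and $w\le0$ on $\partial U$, then $w\le0$. The coefficients of $L$ are continuous, so $L$ is locally uniformly elliptic and the strong maximum principle holds too \cite[Theorem 3.5]{GT}. Neither fact requires any control of $L$ near $\partial\Omega$.

\subsection{The Evans-Krylov and Schauder theorems}
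Where $|D^2u|\le K$ and $M(u)\geq1/K$, the eigenvalues of $H(u)$ lie between two positive constants depending only on $n$ and $K$. There $M$ is a concave, uniformly elliptic function of the real Hessian. The classical regularity theory therefore takes the following form.

\begin{theorem}\label{thm:EK}
Let $G\in C^\infty(\bar\Omega\times\R)$, and let $u\in PSH(\Omega)\cap C^2(\Omega)\cap C^0(\bar\Omega)$ satisfy $M(u)=G(z,u)>0$ in $\Omega$ and $u=0$ on $\partial\Omega$.
\begin{enumerate}
\item[(a)] Suppose that $u\in C^\infty(\bar\Omega)$, that $\|u\|_{C^2(\bar\Omega)}$ and $\|G\|_{C^2(\bar\Omega\times[-\|u\|,0])}$ are at most $K$, and that $M(u)\geq1/K$ on an open set $U\subset\Omega$. Then $\|u\|_{C^{2,\alpha}(\bar U')}\le C$ for every $U'\Subset U$, where $\alpha\in(0,1)$ and $C$ depend only on $n,K,U,U'$. If $U=\Omega$, one may also take $U'=\Omega$.
\item[(b)] If $D^2u$ is locally H\"older continuous, then $u\in C^\infty(\Omega)$. If $u\in C^{2,\alpha}(\bar\Omega)$ and $M(u)>0$ on $\bar\Omega$, then $u\in C^\infty(\bar\Omega)$.
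\end{enumerate}
\end{theorem}

Part (a) is the Evans-Krylov theorem, in its interior and global versions \cite[Theorems 17.14 and 17.26]{GT}. Part (b) is Schauder theory applied to difference quotients \cite[Chapter 6 and Lemma 17.16]{GT}.

\section{A priori estimates}\label{sec:est}

In this section $u\in PSH(\Omega)\cap C^\infty(\bar\Omega)$ is a solution of
\begin{equation}\label{eq:approx}
M(u)=g:=\varepsilon h-\lambda fu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad\|u\|=1,
\end{equation}
where $0<\varepsilon\le\Lambda$ and $0\le\lambda\le\Lambda$, and $L=L_u$. The positive constants $c,C,C_1,C_2$ depend only on $\Omega,\rho,f,\Lambda$. In particular they are uniform as $\varepsilon\to0$.

Let $\xi$ be a unit vector. Differentiating the equation twice and using concavity, we get
\begin{equation}\label{eq:diff}
\begin{gathered}
0<Lu=g\le C,\qquad |Lu_\xi|=|g_\xi|\le C(1+|u_\xi|),\\
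Lu_{\xi\xi}\geq g_{\xi\xi}\geq-C(1+|u_\xi|+|u_{\xi\xi}|).
\end{gathered}
\end{equation}

\subsection{Reduction to the boundary}

\begin{lem}\label{lem:key}
Let $v\in C^3(\bar\Omega)$ be real, let $\xi$ be a unit vector and let $A\geq1$. Assume that $v_\xi\le A$ on $\partial\Omega$ and that, in $\Omega$,
\[
|v|\le A,\qquad|Lv|\le A,\qquad Lv_\xi\geq-A(1+|v_\xi|).
\]
Then $v_\xi$ is bounded above on $\bar\Omega$ by a constant depending only on $A$ and $\Omega$.
\end{lem}

\begin{proof}
Put $N:=1+2A^2+\max_{\bar\Omega}|z|^2$ and $\psi:=N-|z|^2-2v^2$, so that $1\le\psi\le N$. It suffices to bound $m:=\max_{\bar\Omega}(v_\xi/\psi)$ from above. If $m>A$, this maximum is attained at an interior point. There $v_\xi-m\psi$ has a maximum and $m\le v_\xi\le mN$, so \eqref{eq:gain} gives
\[
0\geq L(v_\xi-m\psi)\geq-A(1+mN)+m\,(m^{2/n}-4A^2).
\]
Dividing by $m>1$ we obtain $m^{2/n}\le4A^2+2AN$.
\end{proof}

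\subsection{The gradient estimate}

\begin{prop}\label{prop:grad}
We have $|\nabla u|\le C_1$ on $\bar\Omega$. On $\partial\Omega$ we have $\nabla u=\sigma\nabla\rho$, where $c\le\sigma\le C$.
\end{prop}

\begin{proof}
Since $Lu\le C\le L(C\rho)$, the maximum principle gives $C\rho\le u\le0$. Hence $\nabla u=\sigma\nabla\rho$ on $\partial\Omega$ with $0\le\sigma\le C$. By \eqref{eq:diff}, Lemma \ref{lem:key} applies to $v=u$ and every $\xi$. This gives $|\nabla u|\le C_1$.

It remains to bound $\sigma$ from below. Cover the compact set $\{z\in\Omega\,;\,\dist(z,\partial\Omega)\geq1/C_1\}$ by finitely many closed balls $B_i\subset\Omega$ of radius $1/(4C_1)$, chosen independently of $u$. Let $w_i$ be the harmonic function in $\Omega\setminus B_i$ equal to $0$ on $\partial\Omega$ and to $-1/2$ on $\partial B_i$. By the gradient bound, a point where $u=-1$ lies in some $B_i$, and $u\le-1/2$ on that ball. As $u$ is subharmonic, $u\le w_i$ in $\Omega\setminus B_i$. With $\nu$ the outer unit normal, Hopf's lemma for the Laplacian now gives
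\[
\partial_\nu u\ \geq\ \min_i\,\min_{\partial\Omega}\partial_\nu w_i>0\quad\text{on }\partial\Omega.\qedhere
\]
\end{proof}

\subsection{Second order estimates on the boundary}

\begin{prop}\label{prop:bdry}
We have $|D^2u|\le C$ on $\partial\Omega$.
\end{prop}

\begin{proof}
Fix a boundary point. After a translation and a unitary change of coordinates, it is the origin, and the outer unit normal there is $e_n=(0,\dots,0,1)$. Write $z_n=x_n+iy_n$.

\smallskip
\emph{Tangential derivatives.} The function $u-\sigma(0)\rho$ vanishes on $\partial\Omega$ and has a critical point at $0$. Therefore
\begin{equation}\label{eq:tt}
D^2u(0)=\sigma(0)D^2\rho(0)\quad\text{on the real tangent space }\{x_n=0\}.
\end{equation}

\smallskip
\emph{Mixed derivatives.} Let $\tau$ be a unit vector in $\{x_n=0\}$. Every real linear form on $\C^n$ is the real part of a complex linear form. So there is a $\C$-linear form $\ell$, of norm at most $C$, such that
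\[
\rho_{x_n}(0)\re\ell(z)=D^2\rho(0)(\tau,z).
\]
Let $X$ be differentiation along the affine holomorphic field $\tau-\ell(z)e_n$:
\[
X\phi:=\phi_\tau-(\re\ell)\,\phi_{x_n}-(\im\ell)\,\phi_{y_n}.
\]
Since $\rho_\tau(0)=\rho_{y_n}(0)=0$, the choice of $\ell$ and Taylor's formula give $|X\rho|\le C|z|^2$. On $\partial\Omega$ we have $Xu=\sigma X\rho$.

The holomorphic map $\Phi_t(z):=z+t(\tau-\ell(z)e_n)$ has complex Jacobian $1-t\ell(e_n)$. Hence $M(u\circ\Phi_t)=|1-t\ell(e_n)|^{2/n}\,g\circ\Phi_t$ near any point of $\Omega$, for small real $t$. Differentiating at $t=0$ gives
\[
L(Xu)=Xg-\tfrac2n\,g\re\ell(e_n).
\]
By Proposition \ref{prop:grad} there is thus a constant $C_2$ with
\[
|L(Xu)|\le C_2\ \text{ in }\Omega,\qquad|Xu|\le C_2|z|^2\ \text{ on }\partial\Omega .
\]
By \eqref{eq:L} we have $L(|z|^2-2\rho)\le-1$, so the maximum principle yields
\[
|Xu|\le C_2(|z|^2-2\rho)\quad\text{on }\bar\Omega .
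\]
Both sides vanish at $0$, so $|(Xu)_{x_n}(0)|\le2C_2\rho_{x_n}(0)$. Since $(Xu)_{x_n}(0)=u_{\tau x_n}(0)-u_{x_n}(0)\re\ell(e_n)$, we conclude that $|u_{\tau x_n}(0)|\le C$.

\smallskip
\emph{The double normal derivative.} All real second derivatives at $0$ other than $u_{x_nx_n}$ are now bounded. So are all entries of $H(u)(0)$ other than $u_{n\bar n}$. Expanding the determinant and using \eqref{eq:tt}, we find at $0$
\[
g^n=u_{n\bar n}\,\sigma^{n-1}\det(\rho_{j\bar k})_{j,k<n}+R,\qquad|R|\le C.
\]
The minor of $H(\rho)$ is at least $1$ and $\sigma\geq c$, so $0\le u_{n\bar n}(0)\le C$. This bounds $u_{x_nx_n}=4u_{n\bar n}-u_{y_ny_n}$ at $0$.
\end{proof}

\subsection{The global estimate}

\begin{prop}\label{prop:C2}
We have $\|u\|_{C^2(\bar\Omega)}\le C$.
\end{prop}

\begin{proof}
By \eqref{eq:diff} and Propositions \ref{prop:grad} and \ref{prop:bdry}, Lemma \ref{lem:key} applies to $v=u_\xi$. It gives $u_{\xi\xi}\le C$ for every unit vector $\xi$. The eigenvalues of $D^2u$ are thus bounded above. Their sum $\Delta u$ is nonnegative, so they are also bounded below.
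\end{proof}

\section{Existence and uniqueness of the first eigenvalue}\label{sec:main}

We now prove Theorem \ref{thm:main}.

\subsection{Existence and regularity}
Let $\mathcal S$ be the set of all $\lambda\geq0$ for which the problem
\begin{equation}\label{eq:path}
M(u)=h-\lambda fu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
has a solution $u\in PSH(\Omega)\cap C^\infty(\bar\Omega)$. We have $0\in\mathcal S$, with $u=\rho$. Any solution satisfies $M(u)\geq h$, so $H(u)>0$ on $\bar\Omega$. Moreover $L_\rho u\geq M(u)\geq L_\rho\rho$ by \eqref{eq:L}, so
\begin{equation}\label{eq:below}
u\le\rho .
\end{equation}

\smallskip
\noindent{\bf Step 1: $\mathcal S$ is bounded.}
Let $\chi>0$ be the first Dirichlet eigenfunction of the Laplacian in $\Omega$, with $\Delta\chi=-\kappa\chi$. A solution of \eqref{eq:path} satisfies $\Delta u=4\tr H(u)\geq4nM(u)\geq4n\lambda f|u|$. By Green's formula,
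\[
\kappa\int_\Omega|u|\chi=\int_\Omega\chi\,\Delta u\geq4n\lambda\,(\min f)\int_\Omega|u|\chi .
\]
Hence $\lambda\le\kappa/(4n\min f)$.

\smallskip
\noindent{\bf Step 2: $\mathcal S$ is open in $[0,\infty)$.}
Let $u$ solve \eqref{eq:path}. The linearization of the equation at $u$ is
\[
\mathcal L:=L_u+\lambda f:\ \{w\in C^{2,\alpha}(\bar\Omega)\,;\,w|_{\partial\Omega}=0\}\longrightarrow C^{\alpha}(\bar\Omega).
\]
For small $\delta>0$, the function $\psi:=\delta-u$ is positive on $\bar\Omega$ and satisfies $\mathcal L\psi=\delta\lambda f-h<0$.

Suppose that $w\in\ker\mathcal L$ is positive somewhere. Then $m:=\max(w/\psi)>0$, and $w-m\psi$ attains its maximum $0$ at an interior point. There $0\geq\mathcal L(w-m\psi)=-m\mathcal L\psi>0$, which is absurd. The same applies to $-w$, so $\mathcal L$ is injective. By the Fredholm alternative \cite[Theorem 6.15]{GT} it is invertible.

The implicit function theorem now gives solutions of \eqref{eq:path} in $C^{2,\alpha}(\bar\Omega)$, with positive complex Hessian on $\bar\Omega$, for all parameters near $\lambda$. They are smooth on $\bar\Omega$ by Theorem \ref{thm:EK}(b).

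\smallskip
\noindent{\bf Step 3: Passage to the limit.}
By Steps 1 and 2, $\lambda_1:=\sup\mathcal S$ is finite and positive, and $\lambda_1\notin\mathcal S$. Take $\mu_j\in\mathcal S$ with $\mu_j\to\lambda_1$, and corresponding solutions $w_j$. Put $\varepsilon_j:=1/\|w_j\|$ and $v_j:=\varepsilon_jw_j$. Then $\varepsilon_j\le1/\|\rho\|$ by \eqref{eq:below}, and
\[
M(v_j)=\varepsilon_jh-\mu_jfv_j,\qquad v_j|_{\partial\Omega}=0,\qquad\|v_j\|=1 .
\]
By Proposition \ref{prop:C2}, the sequence $(v_j)$ is bounded in $C^2(\bar\Omega)$. Along a subsequence, $\varepsilon_j\to\varepsilon\geq0$ and $v_j\to u_1$ in $C^1(\bar\Omega)$. The limit $u_1$ is psh, belongs to $C^{1,1}(\bar\Omega)$, vanishes on $\partial\Omega$ and satisfies $\|u_1\|=1$. In particular $u_1<0$ in $\Omega$. Also $M(v_j)\to\varepsilon h-\lambda_1fu_1$ uniformly on $\bar\Omega$.

If $\varepsilon>0$, this last limit is positive on $\bar\Omega$. By the global parts of Theorem \ref{thm:EK}, $v_j\to u_1$ in $C^2(\bar\Omega)$ and $u_1\in C^\infty(\bar\Omega)$. Then $u_1/\varepsilon$ solves \eqref{eq:path} with $\lambda=\lambda_1$, which contradicts $\lambda_1\notin\mathcal S$.

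Hence $\varepsilon=0$. The limit $-\lambda_1fu_1$ is still positive in $\Omega$. By the interior parts of Theorem \ref{thm:EK}, $v_j\to u_1$ in $C^2_{\rm loc}(\Omega)$, $M(u_1)=-\lambda_1fu_1$ and $u_1\in C^\infty(\Omega)$. Thus $(\lambda_1,u_1)$ solves \eqref{eq:EVP} and has the stated regularity.

\subsection{Uniqueness}
Let $(\lambda,u)$ and $(\mu,v)$ be two solutions of \eqref{eq:EVP}, labelled so that $\lambda\le\mu$. We assume only that $u,v\in PSH(\Omega)\cap C^2(\Omega)\cap C^0(\bar\Omega)$. Both are negative in $\Omega$, so $H(u)>0$ and $L=L_u$ is defined.

Put $b:=\lambda\|f\|$. Choose $\delta>0$ so small that $b\delta<1$ and that the compact set $K:=\{\rho\le-\delta\}$ is not empty. Set
\[
t:=\max_K\frac uv>0,\qquad w:=u-tv .
\]
Then $w\geq0$ on $K\cup\partial\Omega$, and $w$ vanishes at some point of $K$. By \eqref{eq:L}, and since $\mu v\le\lambda v$,
\begin{equation}\label{eq:w}
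Lw\le M(u)-tM(v)=-\lambda fu+t\mu fv\le-\lambda fw\quad\text{in }\Omega .
\end{equation}

Let $m:=-\min_{\bar\Omega}w\geq0$. Then $Lw\le bm\le L(bm\rho)$ in $\Omega$, and $w\geq0\geq bm\rho$ on the boundary of $\Omega\setminus K$. The weak maximum principle gives
\[
w\geq bm\rho\geq-b\delta m\quad\text{in }\Omega\setminus K.
\]
As $w\geq0$ on $K$, it follows that $m\le b\delta m$, so $m=0$.

Thus $w\geq0$, and $Lw\le0$ by \eqref{eq:w}. Since $w$ vanishes at an interior point, the strong maximum principle gives $w\equiv0$. The normalization forces $t=1$. So $u=v$, and then $\lambda=\mu$ by the equation. This completes the proof of Theorem \ref{thm:main}. \qed

\section{The Rayleigh quotient formula}\label{sec:var}

\subsection{Functions of finite energy}
Write $E(\phi):=\int_\Omega(-\phi)(dd^c\phi)^n$. Cegrell's class $\mathcal E^0(\Omega)$ consists of the bounded psh functions that tend to $0$ at $\partial\Omega$ and have finite total Monge-Amp\`ere mass. A psh function $\phi$ belongs to $\mathcal E^1(\Omega)$ if it is the limit of a decreasing sequence $\phi_j\in\mathcal E^0(\Omega)$ with $\sup_jE(\phi_j)<\infty$. In that case $(dd^c\phi)^n$ is well defined and $E(\phi_j)\to E(\phi)$ \cite[Section 3]{Ceg98}.

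We also use the convergence theorem of Bedford and Taylor \cite{BT82}: if psh functions $\phi_j,\psi_j$ decrease to locally bounded psh functions $\phi,\psi$, then $\psi_j(dd^c\phi_j)^n\to\psi(dd^c\phi)^n$ weakly.

\subsection{A Picone identity}
Lu and Zeriahi \cite{LZ25} obtain the following inequality, for functions of finite energy, as a consequence of their theory. We go the other way and prove it directly. For $n=1$ the computation is Picone's classical identity.

\begin{lem}\label{lem:Picone}
Let $u<0$ and $\phi$ be smooth psh functions on an open set $D\subset\C^n$. If $\eta:=\max(-\phi,0)$ has compact support in $D$, then
\[
\int_D\frac{\eta^{n+1}}{(-u)^n}\,(dd^cu)^n\le\int_D\eta\,(dd^c\phi)^n .
\]
\end{lem}

\begin{proof}
Put $w:=-u$, $r:=\eta/w$ and $J_k:=\int_D\eta\,r^k(dd^cu)^k\wedge(dd^c\phi)^{n-k}$. We must show that $J_n\le J_0$. Fix $1\le k\le n$ and consider the symmetric nonnegative bilinear form
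\[
\langle a,b\rangle:=da\wedge d^cb\wedge(dd^cu)^{k-1}\wedge(dd^c\phi)^{n-k}.
\]
The function $r$ is Lipschitz with compact support, and $-\phi=wr$ where $r>0$. Integration by parts therefore gives $J_{k-1}=\int_D\langle wr^k,wr\rangle$ and $J_k=\int_D\langle wr^{k+1},w\rangle$. Expanding both integrands, we get
\[
J_{k-1}-J_k=k\int_Dw^2r^{k-1}\langle r,r\rangle\geq0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}
Let $\phi\in\mathcal E^0(\Omega)$ and $s>0$. Choose an open set $D$ with $\{\phi<-s\}\Subset D\Subset\Omega$, and let $\phi_j$ be standard regularizations decreasing to $\phi$ on $D$. The functions
\[
\eta_j:=\max(-\phi_j-s,0)=\max(\phi_j,-s)-\phi_j
\]
are supported in a fixed compact subset of $D$ and increase to $\eta:=\max(-\phi-s,0)$. Apply Lemma \ref{lem:Picone} to $u_1$ and $\phi_j+s$, and let $j\to\infty$. By \eqref{eq:EVP} and the Bedford-Taylor theorem,
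\[
\lambda_1^n\int_\Omega\eta^{n+1}f^n\omega^n\le\int_\Omega\eta\,(dd^c\phi)^n\le E(\phi).
\]
Letting $s\to0$ gives $\lambda_1^n\int_\Omega(-\phi)^{n+1}f^n\omega^n\le E(\phi)$. By monotone convergence this extends to all $\phi\in\mathcal E^1(\Omega)$. Finally, \eqref{eq:EVP} shows that $u_1\in\mathcal E^0(\Omega)$ and that equality holds for $\phi=u_1$. \qed

\end{document}
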